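\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\operatorname{ev}}

\title{Quantum periods and intrinsic mirror symmetry without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J33, 14N35, 14J45}

\begin{document}

\begin{abstract}
Let $X$ be a smooth Fano variety and $D$ a reduced anticanonical divisor with log Calabi-Yau complement. Johnston proved that the regularized quantum period of $X$ is the classical period of a sum of theta functions in the intrinsic mirror algebra of any snc compactification of $X\setminus D$ that dominates $X$. We give a short proof of this theorem. Like the original, it starts from the description of constant terms in the mirror algebra as log Gromov-Witten invariants. We compare these directly with the invariants of $X$, by pushing the log virtual class forward to the space of stable maps to $X$ and applying excision. The comparison uses no degeneration, gluing formula or enumerativity statement.
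\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the one-point descendant invariants of a Fano variety can be read off from the constant terms of the powers of a single function on its mirror. Johnston \cite{Joh25} established this for the intrinsic mirrors of Gross and Siebert. In this paper, we derive his theorem from a direct comparison of two virtual classes.

To state it, we work over an algebraically closed field $\kk$ of characteristic zero, and write $H_2^+(Y)$ for the monoid of effective curve classes on a smooth projective variety $Y$. Let $X$ be a smooth Fano variety of dimension $n$. The \emph{degree} of a class $\bA\in H_2^+(X)$ is $\deg\bA=-K_X\cdot\bA$. For $d=\deg \bA\ge 2$, put
\[
n_\bA=\int_{[\Mbar_{0,1}(X,\bA)]^{\vir}}\psi^{d-2}\ev^*[\pt].
\]
With the usual conventions in degrees $0$ and $1$, the \emph{regularized quantum period} of $X$ is
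\[
\widehat G_X=1+\sum_{d\ge 2}\ \sum_{\deg\bA=d}d!\,n_\bA\,t^\bA\in\kk[[H_2^+(X)]].
\]

Let $D=D_1+\cdots+D_r\in|-K_X|$ be reduced, with irreducible components $D_i$, and let $U=X\setminus D$. A \emph{dominating snc compactification} $(X',D')$ is a smooth projective variety $X'\supset U$ such that $D'=X'\setminus U$ is a simple normal crossings divisor and the identity of $U$ extends to a morphism $\pi\colon X'\to X$. If $(X',D')$ is log Calabi-Yau, then \cite{GS19} attaches to it an algebra $R_{(X',D')}$ with a basis of theta functions $\vartheta_p$ and unit $\vartheta_0$. Writing $W[\vartheta_0]$ for the coefficient of $\vartheta_0$ in an element $W$, the \emph{classical period} of $W$ is
\[
\pi_W=\sum_{d\ge0}W^d[\vartheta_0].
\]
Let $v_i$ be the primitive point on the ray of the dual cone complex of $D'$ that corresponds to the strict transform $D_i'$ of $D_i$. We prove the following, which is \cite[Theorem 1.1]{Joh25}.

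\begin{theorem}[Johnston]\label{main}
Let $X$ be a smooth Fano variety and let $D\in|-K_X|$ be reduced. Assume that $X\setminus D\cong X''\setminus D''$ for some log Calabi-Yau pair $(X'',D'')$. Then every dominating snc compactification $(X',D')$ is log Calabi-Yau, the element
\[
W_D=\vartheta_{v_1}+\cdots+\vartheta_{v_r}\in R_{(X',D')}
\]
is defined, and after the base change $t^{\bA'}\mapsto t^{\pi_*\bA'}$ we have $\pi_{W_D}=\widehat G_X$.
\end{theorem}

As in \cite{Joh25}, we take as given the construction of the mirror algebra and the weak Frobenius structure theorem of \cite{Joh24}, recalled as Theorem \ref{frob} below. The latter holds for all log Calabi-Yau pairs, and expresses the constant term of $\vartheta_{p_1}\cdots\vartheta_{p_d}$ through log Gromov-Witten invariants $N^{\bA'}_{p_1,\ldots,p_d}$ of $(X',D')$. What has to be proved, both there and here, is the relation between these and the ordinary invariants of $X$. We obtain it with no restriction on the singularities of $D$.

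\begin{theorem}\label{comp}
Let $X$ be a smooth Fano variety, $D\in|-K_X|$ any reduced divisor, and $(X',D')$ a dominating snc compactification. For every $\bA\in H_2^+(X)$ of degree $d\ge2$,
\begin{equation}\label{compeq}
\sum_{1\le i_1,\ldots,i_d\le r}\ \sum_{\pi_*\bA'=\bA}N^{\bA'}_{v_{i_1},\ldots,v_{i_d}}=d!\,n_\bA.
\end{equation}
\end{theorem}

The idea is as follows. A general free curve of degree $d$ in $X$ has exactly $d!$ lifts to a stable log map, one for each ordering of its intersection with $D$. The pushforward of the log virtual class therefore differs from $d!$ times the ordinary virtual class by a cycle of reducible curves. We never compute this cycle, because a dimension count shows that $\psi^{d-2}\ev^*[\pt]$ integrates to zero on every such cycle.

\begin{remark}\leavevmode
\begin{enumerate}
\item The proof in \cite[Section 5]{Joh25} first identifies the log invariants with naive curve counts, by a tropical argument building on \cite{Joh22} and \cite{KY}, and uses this to reduce to the case where $X'$ is an iterated blowup of $X$. It then constructs a degeneration of $X$ with $X'$ in its special fiber, applies the decomposition formula of \cite{ACGS}, classifies the contributing rigid tropical types, and evaluates them by a gluing formula. None of these steps is needed here.

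\item The closest earlier strategy is Mandel's \cite[Section 2]{Man}. For $D$ normal crossings, he compares the two theories by forgetting the log structure, observes that the $\psi$ classes agree over $U$, and obtains the factorials from orderings of the marked points. We take all of this from him. His comparison assumes that the contributing log curves are torically transverse \cite[Conjecture 1.8]{Man}.

\item Lemma \ref{boundary} is not new, although we prove it in full. Bounding the moduli of the marked component goes back to \cite[Lemma 2.2]{Man}. The argument at the level of cycles is in Wu's proof of \cite[Lemma 2.4]{Wu}, which serves there to show positivity of $n_\bA$; Wu in turn refers to a preprint of OpenAI for pseudoindex at least two. Our contribution is to apply it to the pushforward of the log virtual class, which removes the need to understand degenerate log maps at all.

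\item Related identities were obtained by Tseng and You \cite{TY} for orbifold invariants, using a mirror theorem for root stacks, and by You \cite{You} for smooth $D$, using a relative mirror theorem or the degeneration formula. A symplectic counterpart is due to Tonkonog \cite{Ton}.

\item In its stated generality, Theorem \ref{comp} cannot be reached through naive counts. Let $D\subset\PP^2$ be three concurrent lines and $\bA$ the class of a line, so that $n_\bA=1$. As a line $\ell$ varies through a fixed $z\in U$, the four points $z$ and $\ell\cap D$ have constant cross-ratio. The naive count with a general pointed domain is thus zero.
\end{enumerate}
\end{remark}

\section{Preliminaries on free curves and log maps}

Chow groups of Deligne-Mumford stacks are taken with rational coefficients \cite{Vis}. Every prestable curve $C$ below has genus zero and a distinguished marked point $x$. The symbols $\psi$ and $\ev$ always denote the cotangent class and the evaluation map at $x$. The \emph{root} of $C$ is the irreducible component $C_0$ containing $x$, and the \emph{branches} are the connected components of the closure of $C\setminus C_0$. Each branch meets the root in one node. A branch on which a stable map is constant becomes a stable curve once this node is marked, so:
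\begin{itemize}
\item[(S)] A branch contracted by a stable map carries at least two marked points.
\end{itemize}

A map $g\colon\PP^1\to X$, possibly constant, is \emph{free} if $g^*T_X$ is globally generated. We use three standard facts from \cite[Section II.3]{Kol}.
\begin{itemize}
\item[(F1)] A nonconstant free map has degree at least $2$, since $dg\colon\mathcal O(2)\to g^*T_X$ is nonzero.
\item[(F2)] For each $d$, there is a dense open $V\subset X$ such that every map $\PP^1\to X$ of degree at most $d$ whose image meets $V$ is free.
\item[(F3)] The free maps with irreducible domain form an open substack of $\Mbar_{0,m}(X,\bA)$. It is unobstructed, hence smooth of pure dimension $n+\deg\bA+m-3$, with virtual class equal to its fundamental class. The map from its universal curve to $X$ is smooth.
\end{itemize}

\subsection{Stable log maps}

Let $(X',D')$ be a projective snc pair of dimension $n$, with dual cone complex $\Sigma(X')$. An integral point $p\in\Sigma(X')$ has a coordinate $E(p)\in\NN$ for each component $E$ of $D'$, and we extend $E\mapsto E(p)$ linearly to divisors supported on $D'$. Let $\beta=(p_1,\ldots,p_d;\bA')$ consist of $d\ge2$ integral points and a curve class. We write $\mathscr M(X',\beta)$ for the stack of basic genus zero stable log maps $f\colon(C,x,x_1,\ldots,x_d)\to X'$ of class $\bA'$, with contact order $0$ at $x$ and $p_a$ at $x_a$. We need only the following foundational properties \cite{GS13,AC}.

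\begin{itemize}
\item[(L1)] $\mathscr M(X',\beta)$ is a proper Deligne-Mumford stack with a virtual class of dimension $n+d-2-(K_{X'}+D')\cdot\bA'$. The map underlying a stable log map is stable, and $f(x_a)\in D'$ if $p_a\ne0$.

\item[(L2)] If $\mathscr M(X',\beta)$ is nonempty, then $E\cdot\bA'=\sum_aE(p_a)$ for every divisor $E$ supported on $D'$.

\item[(L3)] A component of $C$ that is not mapped into $D'$ meets $f^{-1}(D')$ only at nodes and marked points.

\item[(L4)] The open substack where $C$ is smooth and $f(x)\notin D'$ is the stack of ordinary maps of class $\bA'$ from smooth pointed curves with $f^*E=\sum_aE(p_a)x_a$ for every component $E$ of $D'$. Wherever this substack is smooth of the virtual dimension, its virtual class is its fundamental class.
\end{itemize}

We recall why the last two hold. Away from nodes and marked points, the ghost sheaf of $C$ is constant along a component. The divisor $D'$ determines a section of this sheaf which is nonzero exactly on $f^{-1}(D')$, and (L3) follows. In (L4) the basic monoid is zero, so the log structure of $C$ is the subsheaf of $\mathcal O_C$ generated by units and the equations of the marked points, which gives the stated description. The obstruction theory there is relative to the smooth moduli space of smooth pointed curves. On the smooth locus the virtual class is thus the Euler class of an obstruction bundle, whose rank is the actual dimension minus the virtual dimension \cite[Proposition 5.6]{BF}.

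The log invariants in Theorem \ref{comp} are
\[
N^{\bA'}_{p_1,\ldots,p_d}=\int_{[\mathscr M(X',\beta)]^{\vir}}\psi^{d-2}\ev^*[\pt].
\]

\section{The intrinsic mirror algebra of a dominating compactification}

From now on, $(X,D)$ and $\pi\colon X'\to X$ are as in Theorem \ref{comp}. Let $X^\circ\subset X$ be the largest open set over which $\pi$ is an isomorphism. It contains $U$, its complement has codimension at least two, and we also regard it as an open subset of $X'$. The components of $D'$ are the strict transforms $D_i'$ and the $\pi$-exceptional prime divisors.

There is an effective ample divisor $H$ supported on $D'$. Indeed, if $L$ is an ample divisor on $X'$, then $L-\pi^*\pi_*L$ is exceptional, so we may take $H=L+\pi^*(mD-\pi_*L)$ for $m\gg0$.

Following \cite{GS19}, the pair $(X',D')$ is \emph{log Calabi-Yau} if $K_{X'}+D'$ is numerically equivalent to an effective $\QQ$-divisor $\Delta$ supported on $D'$. The cones of $\Sigma(X')$ all of whose rays correspond to components not occurring in $\Delta$ then form a subcomplex $B$, with set of integral points $B(\NN)$.

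\begin{lemma}\label{lcy}
Under the hypothesis of Theorem \ref{main}, the pair $(X',D')$ is log Calabi-Yau, and $v_i\in B(\NN)$ for all $i$.
\end{lemma}

\begin{proof}
A smooth projective variety birational to $X$ has $H^1(\mathcal O)=0$, so numerical and $\QQ$-linear equivalence of divisors agree on it. Hence some positive multiple of $K_{X''}+D''$ has a nonzero section. Logarithmic plurigenera depend only on $U$ \cite[Chapter 11]{Iit}, so there is an effective $\QQ$-divisor $\Delta\sim_\QQ K_{X'}+D'$. For any such $\Delta$, the divisor $\pi_*\Delta\sim_\QQ K_X+D\sim0$ is effective, hence zero. Thus $\Delta$ is exceptional, so it is supported on $D'$ and contains no $D_i'$.
\end{proof}

For a log Calabi-Yau pair, Gross and Siebert \cite{GS19} define a commutative and associative product
\[
\vartheta_p\vartheta_q=\sum_{s\in B(\NN)}\ \sum_{\bA'\in H_2^+(X')}N^{s,\bA'}_{p,q}\,t^{\bA'}\vartheta_s\qquad(p,q\in B(\NN))
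\]
with unit $\vartheta_0$. In general the sum is formal, but in our situation it is finite. Indeed, a nonzero term satisfies $E\cdot\bA'=E(p)+E(q)-E(s)$ for all $E$ supported on $D'$ \cite[Section 1]{GS19}. Taking $E=H$ leaves finitely many $\bA'$, and each $\bA'$ leaves finitely many $s$. So $R_{(X',D')}$ is an algebra over $\kk[H_2^+(X')]$, and the base change to $\kk[H_2^+(X)]$ in Theorem \ref{main} makes sense. The one further property of the product that we use is the weak Frobenius structure theorem.

\begin{theorem}[{\cite[Theorem 1.3]{Joh24}}]\label{frob}
For any log Calabi-Yau pair $(X',D')$, any $d\ge2$ and any $p_1,\ldots,p_d\in B(\NN)$,
\[
(\vartheta_{p_1}\cdots\vartheta_{p_d})[\vartheta_0]=\sum_{\bA'}N^{\bA'}_{p_1,\ldots,p_d}\,t^{\bA'}.
\]
\end{theorem}

\section{Periods of Fano pairs $(X,D)$}

Suppose that $\beta=(v_{i_1},\ldots,v_{i_d};\bA')$ and that $\mathscr M(X',\beta)$ is nonempty. By (L2), the class $\bA'$ has intersection number zero with every exceptional divisor. Now $K_{X'}+D'$ is linearly equivalent to an exceptional divisor, and each $D_i'$ has coefficient one in $\pi^*D$. Using (L2) again, we get
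\begin{equation}\label{degrees}
(K_{X'}+D')\cdot\bA'=0,\qquad \deg\pi_*\bA'=\pi^*D\cdot\bA'=d.
\end{equation}
Property (L2) also determines $H\cdot\bA'$, so there are only finitely many such $\beta$ for each $d$.

Fix a class $\bA$ of degree $d\ge2$ and a dense open $V\subset U$ as in (F2). Let
\[
M\subset\Mbar_{0,1}(X,\bA),\qquad
M'\subset\coprod_{i_1,\ldots,i_d}\ \coprod_{\pi_*\bA'=\bA}\mathscr M\bigl(X',(v_{i_1},\ldots,v_{i_d};\bA')\bigr)
\]
be the open substacks on which $x$ maps to $V$. Both are proper over $V$, and by (L1) and \eqref{degrees} both have virtual dimension $n+d-2$. For a cycle class $\alpha$ of this dimension on either stack, define $\langle\alpha\rangle\in\QQ$ by
\[
\ev_*(\psi^{d-2}\cap\alpha)=\langle\alpha\rangle\,[V]\in A_n(V).
\]
Since proper pushforward commutes with restriction to $V$, the projection formula shows that $\langle[M]^{\vir}\rangle=n_\bA$ and that $\langle[M']^{\vir}\rangle$ is the left side of \eqref{compeq}.

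Let $M^{\irr}\subset M$ be the open substack of maps with irreducible domain. By (F2) and (F3), it is smooth of pure dimension $n+d-2$. The first lemma says that $\langle\alpha\rangle$ depends only on the multiplicities of $\alpha$ at the generic points of $M^{\irr}$.

\begin{lemma}[{cf.\ \cite[Lemma 2.4]{Wu}}]\label{boundary}
If $\alpha\in A_{n+d-2}(M)$ restricts to zero on a dense open substack of $M^{\irr}$, then $\langle\alpha\rangle=0$.
\end{lemma}

\begin{proof}
By excision we may assume that $\alpha=[Z]$, where $Z\subset M$ is an integral closed substack of dimension $n+d-2$ that misses the given open substack. The rest of $M^{\irr}$ has smaller dimension, so $Z$ misses $M^{\irr}$ altogether.

A general map in $Z$ thus has a root of some class $\bA_0$ and $k\ge1$ branches of classes $\bA_1,\ldots,\bA_k$, attached at points $q_1,\ldots,q_k$. Put $d_j=\deg\bA_j$. For $j\ge1$ we have $d_j\ge1$, by (S) and the ampleness of $-K_X$. Let $M_0\subset\Mbar_{0,k+1}(X,\bA_0)$ be the open substack on which $x$ maps to $V$, the other marked points being the $q_j$. Consider the projection $\rho$ and the gluing map $\xi$:
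\[
M_0\ \xleftarrow{\ \rho\ }\ G=M_0\times_{X^k}\prod_{j=1}^k\Mbar_{0,1}(X,\bA_j)\ \xrightarrow{\ \xi\ }\ M.
\]
Both commute with $\ev$, the map $\rho$ is proper, and $\xi$ is finite. Gluing does not change the curve near $x$, so $\xi^*\psi=\rho^*\psi$. Cutting the geometric generic point of $Z$ at the nodes $q_j$ gives a point of $G$, whose closure we call $\widetilde Z$. Then $\xi_*[\widetilde Z]$ is a positive multiple of $[Z]$, and by the projection formula
\[
\ev_*(\psi^{d-2}\cap\xi_*[\widetilde Z])=\ev_*(\psi^{d-2}\cap\rho_*[\widetilde Z]).
\]
It therefore suffices to show that $\dim\rho(\widetilde Z)<n+d-2$, for then $\rho_*[\widetilde Z]=0$.

The generic point of $\rho(\widetilde Z)$ lies in the open substack $M_0^{\irr}\subset M_0$ of maps with irreducible domain. By (F2) and (F3), which also cover $\bA_0=0$, this substack has pure dimension
\[
n+d_0+k-2=(n+d-2)-\sum_{j=1}^k(d_j-1).
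\]
So we are done unless $d_1=\cdots=d_k=1$. In that case the image of the first branch is a rational curve of degree one, which is disjoint from $V$ by (F1) and (F2). Hence $\rho(\widetilde Z)$ lies in the closed locus where $q_1$ maps to $X\setminus V$. This locus is nowhere dense in $M_0^{\irr}$: the root meets $V$, so moving $q_1$ to a general point of the root takes us out of it. The strict inequality follows.
\end{proof}

We now compare $M'$ with $M$. Forgetting the log structure and the points $x_1,\ldots,x_d$, composing with $\pi$, and stabilizing \cite[Section 3]{BM} defines a morphism
\[
F\colon M'\to M.
\]
It commutes with $\ev$, and hence is proper.

\begin{lemma}\label{psi}
The stabilization defining $F$ never contracts the root. Consequently $F^*\psi=\psi$.
\end{lemma}

\begin{proof}
Let $f\colon C\to X'$ be a geometric point of $M'$. If $\pi f$ is nonconstant on the root $C_0$, then $C_0$ is not contracted. Suppose instead that it is constant, with value $z\in V$. Since $\pi^{-1}(z)$ is a single point outside $D'$, any subcurve that $\pi f$ sends to $z$ is contracted by $f$, and by (L1) contains none of $x_1,\ldots,x_d$. Applied to $C_0$, this and the stability of $f$ show that there are at least two branches. Applied to a branch, it shows by (S) that $\pi f$ is nonconstant on every branch. So $C_0$ keeps $x$ and at least two nodes, and is not contracted.

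In both cases the stabilization map is an isomorphism near $x$. Its differential therefore identifies the two cotangent line bundles at $x$.
\end{proof}

\begin{lemma}\label{cover}
There is a dense open substack $M^\circ\subset M^{\irr}$ over which $F$ is finite \'etale of degree $d!$. Moreover, $[M']^{\vir}$ restricts to the fundamental class of $F^{-1}(M^\circ)$.
\end{lemma}

\begin{proof}
Let $e\colon\mathcal C\to X$ be the universal map over $M^{\irr}$, which is smooth by (F3). Then $e^{-1}(X\setminus X^\circ)$ has codimension at least two in $\mathcal C$, so its image in $M^{\irr}$ is closed and nowhere dense. The divisor $e^*D$ is reduced, and it contains no fiber of $\mathcal C$ because $x$ maps to $U$. It is thus finite and flat of degree $d$ over $M^{\irr}$, and generically \'etale since the characteristic is zero. Hence the maps $g\colon\PP^1\to X$ that have image in $X^\circ$, and for which $g^*D$ consists of $d$ distinct points, form a dense open substack $M^\circ\subset M^{\irr}$.

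Let $f\colon C\to X'$ be a geometric point of $M'$ with $F(f)=g\in M^\circ$. By Lemma \ref{psi}, $g$ is the restriction of $\pi f$ to the root, and $\pi f$ is constant on each branch. These constant values lie in $X^\circ$, so $f$ itself contracts each branch. Suppose that there are $k$ branches and that $l$ of the points $x_1,\ldots,x_d$ lie on the root. Then (S) gives $l+2k\le d$. On the other hand, by (L3) each of the $d$ points of $g^{-1}(D)$ is a node or one of the $x_a$, so $d\le l+k$. Therefore $k=0$, and $C$ is smooth.

By (L4), a family in $F^{-1}(M^\circ)$ is now the same as a family $g$ in $M^\circ$, viewed as mapping to $X^\circ\subset X'$, together with disjoint sections $x_1,\ldots,x_d$ such that $g^*D=x_1+\cdots+x_d$. These data determine the class $\bA'$. They also determine the indices $i_a$, because each $x_a$ lies on exactly one of the divisors $g^*D_i$. So $F^{-1}(M^\circ)\to M^\circ$ is the $S_d$-torsor of orderings of the \'etale cover $e^*D$. In particular $F^{-1}(M^\circ)$ is smooth of the virtual dimension $n+d-2$, and the last claim follows from (L4).
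\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
By Lemma \ref{cover} and (F3), the classes $F_*[M']^{\vir}$ and $d!\,[M]^{\vir}$ both restrict to $d!\,[M^\circ]$ on $M^\circ$. Using Lemma \ref{psi} with the projection formula, and then applying Lemma \ref{boundary} to the difference of these two classes, we obtain
\[
\langle[M']^{\vir}\rangle=\langle F_*[M']^{\vir}\rangle=d!\,\langle[M]^{\vir}\rangle=d!\,n_\bA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lcy}, the pair $(X',D')$ is log Calabi-Yau and $W_D$ is an element of $R_{(X',D')}$. We have $W_D^0[\vartheta_0]=1$ and $W_D[\vartheta_0]=0$. For $d\ge2$, Theorem \ref{frob} gives
\[
W_D^d[\vartheta_0]=\sum_{1\le i_1,\ldots,i_d\le r}\ \sum_{\bA'}N^{\bA'}_{v_{i_1},\ldots,v_{i_d}}\,t^{\bA'}.
\]
By \eqref{degrees}, only classes with $\deg\pi_*\bA'=d$ contribute. By Theorem \ref{comp}, the base change $t^{\bA'}\mapsto t^{\pi_*\bA'}$ therefore sends $W_D^d[\vartheta_0]$ to $\sum_{\deg\bA=d}d!\,n_\bA t^\bA$. Summing over $d$ gives $\pi_{W_D}=\widehat G_X$.
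\end{proof}

\end{document}
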